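\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\M{\mathcal M}
\newcommand\Pc{\mathcal P}
\newcommand\T{\mathcal T}
\newcommand\eps{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}
\title[Arithmetic of Hausdorff Dimension]
{Monodromy of Perron-Frobenius Eigenvalues and the Arithmetic of
Hausdorff Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite set $A$ of positive integers, let $\delta(A)$ be the Hausdorff
dimension of the set of continued fractions with all digits in $A$. These
numbers can be computed very accurately, but numerical approximation cannot
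show that two of them are equal or that one of them is irrational. We prove
that the dimension almost always determines the digits. For fixed $k\ge2$,
only $O(N^{\eps})$ pairs of distinct $k$-element subsets of $[N,2N]$ have the
same dimension, and almost every $k$-element subset of $[1,N]$ is distinguished
from all other subsets of $[1,N]$ by $O(\log N)$ decimal places of its
dimension. We also prove that the dimension is almost never an algebraic number
of moderate size. For example, $\delta(\{1,\dots,n\})$ is a root of an integer
polynomial of degree at most $M$ and height at most $e^M$ for no more than
$(M+\log N)^C$ integers $n\le N$. The key idea is to continue the dimension
analytically in the digits, and to use its monodromy to attach free weights to
the terms of the Perron-Frobenius operator.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper is about the arithmetic nature of the Hausdorff dimensions of
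continued fraction Cantor sets. For a finite, nonempty set $A$ of positive
integers, let $E(A)$ be the set of numbers in $[0,1]$ with an infinite
continued fraction expansion whose digits all lie in $A$, and put
$\delta(A)=\dim_H E(A)$. The set $E(A)$ is the invariant set of the iterated
function system $\{\xi\mapsto1/(\xi+a): a\in A\}$, and $\delta(A)$ is the value
of $s$ at which the Perron-Frobenius operator
\begin{equation}
\label{1.1}
(L_sf)(\xi)=\sum_{a\in A}(\xi+a)^{-2s}f\Big(\frac1{\xi+a}\Big)
\end{equation}
has spectral radius one. We write $\delta_n=\delta(\{1,\dots,n\})$.

Much is known about the size of these numbers. Estimates go back to Good
\cite{Good}, and Hensley \cite{Hensley2} gave a polynomial time algorithm.
Falk and Nussbaum \cite{FN}, whose paper is our starting point, obtained
rigorous enclosures from bounds on the derivatives of the positive
eigenfunction of \eqref{1.1}, and tabulated $\delta(A)$ for digit sets ranging
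from $\{1,2\}$ to $\{100,10000\}$ and $\{1,\dots,34\}$. The number $\delta_2$
has since been determined to one hundred decimal places in \cite{JP} and to two
hundred in \cite{PV}. Such estimates are used in work on Zaremba's conjecture
and on the Markov spectrum; see \cite{BK} and \cite{PV}. The asymptotic
behavior of $\delta_n$ is described in \cite{Hensley1} and \cite{DFSU}.
Asymptotics for degenerating Schottky groups, the analogue of letting all
digits become large, can be found in \cite{CG} and \cite{DM}. Kesseb\"ohmer and
Zhu \cite{KZ} proved that the numbers $\delta(A)$ are dense in $[0,1]$.

These results leave two basic questions untouched. Suppose that $A$ and $B$
each have at least two elements. Can $\delta(A)=\delta(B)$ when $A\ne B$? Can
$\delta(A)$ be rational, or algebraic? One expects both answers to be negative,
but we are not aware of earlier results on either question beyond what follows
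from monotonicity and from numerical or asymptotic estimates. We shall show
that both phenomena are at most very rare.

Fix $k\ge2$. There are about $N^{2k}$ pairs of $k$-element subsets of $[N,2N]$,
and monotonicity in one digit shows that $O(N^{2k-1})$ of them have equal
dimensions. In Theorem~\ref{thm:pairs} we replace this by $O(N^\eps)$ for pairs
of distinct sets, and we show that the dimensions in every other such pair
differ by more than a fixed negative power of $N$. In
Theorem~\ref{thm:almost} we allow the second set to have any number of
elements: almost every $k$-element set $A\subset[1,N]$ satisfies
$|\delta(A)-\delta(B)|>N^{-C}$ for all other nonempty $B\subset[1,N]$.

For the second question, we prove in Theorems~\ref{thm:deltan} and
\ref{thm:kalg} that, for almost all $n\le N$ and almost all $k$-element sets
$A\subset[1,N]$, the numbers $\delta_n$ and $\delta(A)$ satisfy no nonzero
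integer polynomial of degree at most $N^c$ and height at most $\exp(N^c)$. In
particular, if they are rational, their denominators exceed $\exp(N^c)$.

We stress that neither question is settled completely. We do not exclude all
coincidences, and we do not prove that any particular $\delta(A)$ is
irrational.

The basic idea is as follows. A digit $a$ enters \eqref{1.1} through the weight
$a^{-2s}$ and through an operator which is holomorphic in $1/a$. If $a$ travels
around a large circle in $\C$, the operator returns to itself, but the weight
does not. Suppose that two dimensions agree along an algebraic curve of large
digits. We show that the curve contains a loop along which some digit winds
around the origin. Going around this loop many times changes only the weights,
and a finiteness theorem for analytic functions then shows that the two
dimensions still agree when the weights are deformed continuously. For real
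weights, positivity lets us follow the deformation to its limits, where the
digits can be read off. Thus there are no unexpected algebraic families of
coincidences, and the determinant method shows that there are few integer ones.

Several of these tools come from Diophantine geometry. The determinant method
is due to Bombieri and Pila \cite{BP} and Pila and Wilkie \cite{PW}. Its
extension to points near a set is due to Habegger \cite{Habegger}, and
Proposition~\ref{prop:count} is a variant of his results in which we keep track
of degrees. Theorem~\ref{thm:key} plays the role of the Ax-Lindemann theorem in
\cite{Pila2}. Its proof borrows a volume comparison from Tsimerman
\cite{Tsimerman} and a use of o-minimal finiteness from Peterzil and Starchenko
\cite{PS}. Lemma~\ref{lem:alg} follows the method of Gelfond and Schneider;
see \cite{BJ} and \cite{Masser} for related counts of algebraic values. What is
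new here is the monodromy argument for the dimension and the rigidity of the
resulting weighted operators.

The paper is arranged as follows. Section~\ref{sec:prelim} collects known
facts. In Sections~\ref{sec:sep} and \ref{sec:alg} we state the main theorems
and derive them from analytic results whose proofs are postponed. In
Section~\ref{sec:exist} we construct holomorphic extensions of the dimension,
in Section~\ref{sec:mono} we study their monodromy, and in
Section~\ref{sec:rigid} we recover the digits from the weighted spectral
radius.

\section{Preliminaries}
\label{sec:prelim}

Let $X$ be the Banach space of bounded holomorphic functions on the disc
$\{|\xi-1|<3/2\}$. For $s\in\C$, and for $z\in(0,1]$ or complex $|z|<1/8$,
define
\begin{equation*}
(K(s,z)f)(\xi)=(1+z\xi)^{-2s}f\Big(\frac z{1+z\xi}\Big).
\end{equation*}
This is a compact operator on $X$, because $\xi\mapsto z/(1+z\xi)$ maps the
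disc into a compact subset of itself. It is holomorphic in $s$, and in $(s,z)$
for $|z|<1/8$. Note that $K(s,0)f=f(0)$ and that \eqref{1.1} reads
$L_s=\sum_{a\in A}a^{-2s}K(s,1/a)$.

\begin{thm}[See \cite{Mayer}, and Theorems 3.1 and 5.1 of \cite{FN}]
\label{thm:PF}
Let $s\in\R$, $z_i\in(0,1]$ and $u_i\ge0$, with the $u_i$ not all zero, and let
$L=\sum_{i=1}^ku_iK(s,z_i)$. The spectral radius $\lambda$ of $L$ is the same
on $X$ and on $C[0,1]$. On $X$ it is an algebraically simple eigenvalue, and
the rest of the spectrum has smaller modulus. There is an eigenfunction $v$
which is positive on $[0,1]$, and a probability measure $\nu$ on $[0,1]$ with
$\int Lf\,d\nu=\lambda\int f\,d\nu$. For the operator \eqref{1.1},
$\lambda=1$ exactly when $s=\delta(A)$.
\end{thm}

It follows that $\lambda$ is real analytic in $s$ and the $u_i$, and continuous
as some of the $u_i$ tend to zero. It increases with the weights, and lies
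between the minimum and the maximum of $L1$ on $[0,1]$. In particular,
\begin{equation}
\label{2.1}
\sum_{a\in A}(a+1)^{-2\delta(A)}\le1\le\sum_{a\in A}a^{-2\delta(A)}.
\end{equation}
For $s>0$ we also have the derivative bound of \cite{FN},
\begin{equation}
\label{2.2}
-2s\le v'(\xi)/v(\xi)\le0,\qquad0\le\xi\le1.
\end{equation}
The weights do not affect its proof: $L^n1$ is a positive combination of
functions $(\xi+c)^{-2s}$ with $c\ge1$, and $\lambda^{-n}L^n1$ converges in $X$
to a positive multiple of $v$.

The word {\it definable} will refer to the structure $\R_{\rm an}$ of globally
subanalytic sets. The definable sets include the semialgebraic sets and the
graphs of real analytic functions restricted to compact semialgebraic sets.
They are closed under Boolean operations and projections. A {\it definable
family} consists of the fibers of a definable set. We use basic dimension
theory and the following facts; see \cite{vdDM} for the first two and
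\cite[Sections 2 and 5]{PW} for the third.

\begin{thm}
\label{thm:omin}
\begin{enumerate}
\item[(a)] The members of a definable family have a bounded number of connected
components. If they lie in a fixed cube in $\R^n$ and have dimension at most
$e$, each contains $O(T^e)$ points of $T^{-1}\Z^n$, uniformly in the family.
\item[(b)] (\L ojasiewicz inequality.) If $f$ and $g$ are continuous definable
functions on a compact set, and $g$ vanishes wherever $f$ does, then
$|g|\le C|f|^{\gamma}$ for some $C,\gamma>0$.
\item[(c)] Given $b\ge1$ and a definable family of sets of dimension at most
$e$ in a fixed cube, there is a constant $C$ such that each member is the union
of the images of at most $C$ maps on $(0,1)^e$ with $C^b$ norm at most $C$.
\end{enumerate}
\end{thm}

The second assertion of (a) follows from cell decomposition, since a cell
projects injectively to a coordinate subspace of its own dimension.

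\section{Separation of dimensions}
\label{sec:sep}

\subsection{The results}
All digit sets below are nonempty sets of integers.

\begin{thm}
\label{thm:pairs}
Let $k\ge2$ and $\eps>0$. There is a constant $C$ such that, for every integer
$N\ge2$, at most $CN^\eps$ pairs of distinct $k$-element sets
$A,B\subset[N,2N]$ satisfy
\begin{equation*}
|\delta(A)-\delta(B)|\le N^{-C}.
\end{equation*}
\end{thm}

\begin{thm}
\label{thm:almost}
Let $k\ge2$. There is a constant $C$ such that, for every integer $N\ge2$, all
but at most $CN^{k-1/3}$ of the $k$-element sets $A\subset[1,N]$ satisfy
\begin{equation*}
|\delta(A)-\delta(B)|>N^{-C}\quad\text{for every }B\subset[1,N]
\text{ with }B\ne A.
\end{equation*}
\end{thm}

\begin{remark}
By the pigeonhole principle, neither theorem holds with a separation exponent
less than $k$. So $O(\log N)$ decimal places is the correct order. Our proof
does not give explicit values for the constants.
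\end{remark}

\subsection{An analytic equation}
\label{subsec:eq}
We first express the dimension through a function in which $1/a$ and $\log a$
are independent variables. The next result is proved in
Section~\ref{sec:exist}.

\begin{thm}
\label{thm:sigma}
Let $k\ge2$ and $0<c<1$. There are $\eps_0\in(0,c/8)$ and a function
$\sigma_k$, holomorphic on a neighborhood of
\begin{equation*}
U_k=\{(\eta,z,y)\in\C\times\C^k\times\C^k:\ |\eta|,\ |z_i|,\
\dist(y_i,[c,3])\le\eps_0\},
\end{equation*}
with the following properties. It is positive at real points. If $\eta=0$ and
$z=0$, then $\sum_ie^{-\sigma_ky_i}=1$. At real points with $\eta>0$ and all
$z_i>0$, the number $s=\eta\sigma_k/2$ is the unique real $s$ for which
$\sum_ie^{-2sy_i/\eta}K(s,z_i)$ has spectral radius one.
\end{thm}

Thus, if $A=\{a_1,\dots,a_k\}$ has $k$ elements,
\begin{equation}
\label{3.1}
\delta(A)=\tfrac12\eta\,\sigma_k\big(\eta,(1/a_i)_i,(\eta\log a_i)_i\big)
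\end{equation}
for every $\eta>0$ for which the argument lies in $U_k$.

Fix $k,l\ge2$ and $c$, put $n=k+l$, and take $\eps_0$ suitable for both $k$ and
$l$. Write vectors in $\C^n$ as $x=(x',x'')\in\C^k\times\C^l$, and set
\begin{equation*}
\Phi(\eta,z,y)=\sigma_k(\eta,z',y')-\sigma_l(\eta,z'',y'').
\end{equation*}
We consider parameters $p=(\eta,\rho,\omega)\in\R\times\R^n\times\R^n$ with
\begin{equation*}
0\le\eta\le\eps_0/4,\qquad0\le\rho_i\le\eta,\qquad c\le\omega_i\le1.
\end{equation*}
For $x\in[1/2,3]^n$, define
\begin{equation}
\label{3.2}
z_i=\frac{\rho_i}{x_i},\qquad y_i=\omega_i+\eta\log x_i,\qquad
Y_i=y_i+\eta\log\frac{1+\sqrt{1+4z_i^2}}2,
\end{equation}
and
\begin{equation*}
F(p,x)=\Phi(\eta,z,y),\qquad
G(p,x)=\eta\rho_1\cdots\rho_n\Big(|k-l|+\sum_{i\le k}\prod_{j>k}|Y_i-Y_j|\Big).
\end{equation*}
Both functions are continuous and definable. In the applications the digits
are $x_i/\rho_i$, the function $F$ measures the difference of the two
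dimensions, and $G$ measures the difference of the two digit sets.

We treat two cases together. Each specifies a compact set $\Pc$ of parameters
as above, a projection $\pi$ of $\C^n$, and an integer $\kappa$.

\smallskip
\noindent (H3.1): $\Pc$ is given by $\rho_1=\dots=\rho_n$ and
$\omega_1=\dots=\omega_n=1$; $\pi(x)=x$; $\kappa=1$.

\smallskip
\noindent (H3.2): $\Pc$ is given by $\omega_i\ge3/5$ for $i\le k$;
$\pi(x)=x'$; $\kappa=k$.

\smallskip
For $0\le e\le n$, an {\it $e$-system} is a tuple $Q=(Q_1,\dots,Q_{n-e})$ of
real polynomials in $n$ variables. Let $\M(Q)$ be the set of points of $\C^n$
at which $Q=0$ and the Jacobian $DQ$ has rank $n-e$. It is a complex manifold
of dimension $e$, and we write $\M_\R(Q)$ for its real points. We call
$x\in\M(Q)$ {\it free} if the restriction of $\pi$ to the tangent space at $x$
has rank at least $\kappa$. Our argument rests on the following result, which
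is proved in Sections~\ref{sec:mono} and \ref{sec:rigid}.

\begin{thm}
\label{thm:key}
Assume (H3.1) or (H3.2). For every $d\ge1$ there is $\eta_0>0$ with the
following property. Let $p\in\Pc$ with $\eta\le\eta_0$, let $Q$ be a system of
degree at most $d$, and let $x\in[1,2]^n$ be a free point of $\M(Q)$. If
$F(p,\cdot)$ vanishes on a neighborhood of $x$ in $\M_\R(Q)$, then $G(p,x)=0$.
\end{thm}

\subsection{Counting approximate solutions}
For an integer $T\ge2$, we call the elements of $T^{-1}\Z^n$ {\it grid points}.

\begin{lem}
\label{lem:det}
Let $\eps>0$ and $0\le e<n$, and consider a definable family of subsets of
$[1/2,3]^n$ of dimension at most $e$. There is an integer $C$ such that, for
every member $Z$ and every $T$, the grid points within distance $T^{-C}$ of $Z$
lie on at most $CT^\eps$ manifolds $\M(Q)$. Here each $Q$ is an $e$-system of
degree at most $C$ with integer coefficients bounded by $T^C$.
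\end{lem}
\begin{proof}
If $e=0$ or $T$ is bounded, there are boundedly many such points, and we use
linear equations for each. So let $e\ge1$ and let $T$ be large.

Let $\mu$ be the number of monomials of degree at most $D$ in $e+1$ variables.
Parametrize $Z$ as in Theorem~\ref{thm:omin}(c) with $b=\mu$, and cut
$(0,1)^e$ into cubes of side at most $r=T^{-\eps/n}$. This divides $Z$ into
$O(T^\eps)$ pieces.

Fix a piece and a set $J$ of $e+1$ coordinates. Consider the determinant of the
$\mu$ monomials in these coordinates, evaluated at $\mu$ points of the piece.
Expand the monomials, composed with the parametrization, by Taylor's formula.
In a nonzero term of the expanded determinant, at most $O((h+1)^{e-1})$ columns
are homogeneous of degree $h$. So the determinant is $O(r^B)$ with
$B\ge c_e\mu^{1+1/e}$; this is the estimate of \cite{BP} and
\cite[Section 3]{Pila1}. Since $\mu^{1/e}/D\to\infty$, we can fix $D$ so that
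the determinant is $O(T^{-\mu D-1})$.

The same bound holds at any $\mu$ grid points within $T^{-\mu D-1}$ of the
piece. There the determinant lies in $T^{-\mu D}\Z$, so it is zero. Hence a
nonzero polynomial $Q_J$ of degree at most $D$, in the coordinates from $J$,
vanishes at all these grid points. By Cramer's rule, we may take its
coefficients to be integers of size $T^{O(1)}$.

Let $x$ be one of these points. For each $J$, consider the iterated partial
derivatives of $Q_J$, including $Q_J$ itself, which are nonzero polynomials and
vanish at $x$. Choose one of least degree. Its gradient at $x$ is nonzero and
supported in $J$. The span of these gradients meets every coordinate subspace
of dimension $e+1$ nontrivially, so it has dimension at least $n-e$. Thus $n-e$
of the chosen derivatives form a system $Q$ with $x\in\M(Q)$. Each piece gives
boundedly many systems.
\end{proof}

\begin{prop}
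\label{prop:count}
Assume (H3.1) or (H3.2), and let $\eps>0$ and $b\ge1$. There are $C$ and
$\eta_1>0$ such that, for all $T$ and all $p\in\Pc$ with $\eta\le\eta_1$, the
grid points $x\in[1,2]^n$ with
\begin{equation*}
G(p,x)\ge T^{-b},\qquad|F(p,x)|\le T^{-C}
\end{equation*}
have at most $CT^{\kappa-1+\eps}$ distinct images under $\pi$.
\end{prop}
\begin{proof}
For $\psi>0$, let $S=\{x\in[1/2,3]^n:|F(p,x)|\le\psi\}$. We construct a list of
systems, starting with the empty $n$-system. If an $e$-system $Q$ with $e\ge1$
is on the list, let $Z(Q)$ be the boundary of $S\cap\M_\R(Q)$ relative to
$\M_\R(Q)$. This set has dimension less than $e$. It belongs to a definable
family whose parameters are $p$, $\psi$ and the coefficients of $Q$. We add to
the list the $(e-1)$-systems which Lemma~\ref{lem:det} gives for $Z(Q)$, with
$\eps/n$ in place of $\eps$.

The final list has $O(T^\eps)$ members. There is an integer $d$, independent of
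$p$, $\psi$ and $T$, such that they have degree at most $d$ and integer
coefficients bounded by $T^d$. Let $x\in S$ be a grid point, and choose a
listed $e$-system $Q$ with $x\in\M(Q)$ and $e$ minimal. After enlarging $d$,
either $e=0$ or
\begin{equation}
\label{3.3}
\dist(x,Z(Q))>T^{-d}.
\end{equation}

The points of $\M_\R(Q)$ which are not free have an image under $\pi$ of
dimension less than $\kappa$. By Theorem~\ref{thm:omin}(a), these points
contribute $O(T^{\kappa-1+\eps})$ images in all. They include all points with
$e=0$. It therefore suffices to show that $G(p,x)<T^{-b}$ whenever
$x\in[1,2]^n$ is free, \eqref{3.3} holds, and $\psi=T^{-C}$ with $C$ large.

Let $\eta_1$ be the number $\eta_0$ which Theorem~\ref{thm:key} gives for $d$.
Fix $e$, the position of an $(n-e)$-minor of $DQ$, and the position of an
$(n-e+\kappa)$-minor of $D(Q,\pi)$. There are finitely many choices. Let
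$\mathcal K$ be the set of all $(r,p,Q,x)$ such that:
\begin{enumerate}
\item[(i)] $0<r\le r_0$, $p\in\Pc$, $\eta\le\eta_1$ and $x\in[1,2]^n$;
\item[(ii)] $Q$ is an $e$-system of degree at most $d$ with coefficients in
$[-1,1]$, and $Q(x)=0$;
\item[(iii)] both minors have absolute value at least $r$ at $x$.
\end{enumerate}
Then $x$ is a free point of $\M(Q)$. Order the coordinates so that the first
minor uses the last $n-e$ of them. The corresponding matrix has an inverse of
norm $O(1/r)$, and the second derivatives of $Q$ are bounded. So, if $r_0$ is
small, the contraction principle shows that for each $u\in\R^e$ with
$|u|\le r^4$ there is a unique $\phi(u)$ with $|\phi(u)|\le r^2$ and
$x+(u,\phi(u))\in\M_\R(Q)$.

Let $f$ be the maximum of $|F(p,\cdot)|$ on this graph. It is a bounded,
continuous, definable function on $\mathcal K$, and by Theorem~\ref{thm:key},
$f=0$ implies $G=0$. The closure of $\mathcal K$ is compact and adds only
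points with $r=0$. Hence $rf$ and $rG$ extend continuously by zero, and
Theorem~\ref{thm:omin}(b) gives
\begin{equation}
\label{3.4}
rG\le C_1f^{\gamma}\quad\text{on }\mathcal K.
\end{equation}

Now return to a free grid point satisfying \eqref{3.3}, and divide its system
by $T^d$. Two minors of the required orders are nonzero, and they are rational
numbers with denominators $T^{O(1)}$. So we obtain a point of $\mathcal K$ with
$r=T^{-C_2}$, where $C_2$ does not depend on $\psi$. If $C_2$ is large, the
graph misses $Z(Q)$, by \eqref{3.3}. Being connected, it lies in $S$, so
$f\le\psi$. Then \eqref{3.4} gives $G\le C_1T^{C_2}\psi^\gamma$, which is less
than $T^{-b}$ when $C$ is large.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:pairs} and \ref{thm:almost}}
We may assume that $N$ is large. Put $\eta=1/\log N$. List $A$ as
$a_1,\dots,a_k$ and $B$ as $a_{k+1},\dots,a_n$. We shall choose $\rho_i$ so
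that $x_i=\rho_ia_i$ lies in $[1,2]$, and set $\omega_i=\eta\log(1/\rho_i)$.
Then $z_i=1/a_i$ and $y_i=\eta\log a_i$, and so
\begin{equation*}
F(p,x)=2(\delta(A)-\delta(B))\log N,\qquad
Y_i=\eta\log\frac{a_i+\sqrt{a_i^2+4}}2.
\end{equation*}
Distinct digits up to $2N$ give $|Y_i-Y_j|\ge\eta/(3N)$. If $A\ne B$, then
$k\ne l$ or $A\not\subset B$, and so $G(p,x)\ge N^{-b}$ with $b=b(n)$.

For Theorem~\ref{thm:pairs}, take $\rho_i=1/N$ and $T=N$. We are in case
(H3.1), and Proposition~\ref{prop:count} gives the result.

For Theorem~\ref{thm:almost}, first discard the $O(N^{k-1/3})$ sets $A$ which
have an element less than $N^{2/3}$. For the others, \eqref{2.1} gives
\begin{equation*}
\frac{\log k}{2\log(N+1)}\le\delta(A)\le\frac{3\log k}{4\log N}.
\end{equation*}
Suppose that $B\subset[1,N]$ and $|\delta(A)-\delta(B)|\le1/N$. Then
$0<\delta(B)\le\log k/\log(N+1)$. So $l=|B|\ge2$, and for $B$ every term on the
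left of \eqref{2.1} is at least $k^{-2}$. It follows that $l\le k^2$ and that
every such term is at most $1-k^{-2}$. The latter shows that all elements of
$B$ are at least $2N^c$, where $c=1/(3k^2\log k)$.

Let $1/\rho_i$ be the largest power of $2$ not exceeding $a_i$, and let $T$ be
a power of $2$ in $[N,2N]$. We are in case (H3.2), and $x$ is a grid point. For
each $l$ there are $O((\log N)^n)$ possible values of $p$, and $A$ is
determined by $p$ and $\pi(x)$. Proposition~\ref{prop:count}, with $\eps=1/2$,
leaves $O(N^{k-1/3})$ exceptional sets $A$. \qed

\section{Algebraic values of the dimension}
\label{sec:alg}

\subsection{The results}
We say that a number is {\it algebraic of size at most $M$} if it is a root of
a nonzero integer polynomial of degree at most $M$ whose coefficients are
bounded in absolute value by $e^M$.

\begin{thm}
\label{thm:deltan}
There is an absolute constant $C$ such that, for all $M,N\ge2$, the number
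$\delta_n$ is algebraic of size at most $M$ for no more than $(M+\log N)^C$
integers $n\le N$.
\end{thm}

\begin{thm}
\label{thm:kalg}
For each $k\ge2$ there is $c>0$ such that $\delta(A)$ is algebraic of size at
most $N^c$ for only $O(N^{k-1/3})$ of the $k$-element sets $A\subset[1,N]$.
\end{thm}

We shall interpolate the dimensions by functions of $w=\log n$ whose branches
are well separated. For $w_0\ge0$ and $0<\varphi\le\pi/4$, let $\Sigma$ be the
sector $|\arg(w-w_0)|<\varphi$, and consider the following hypothesis.

\smallskip
\noindent (H4.1): $g$ is holomorphic on $\Sigma$ and $|g|\le2$. For real $t$
and distinct points $w,w'\in\Sigma\cap(t+2\pi i\Z)$, we have
$|g(w)-g(w')|\ge e^{-3t}$.

\smallskip
The next proposition is proved in Section~\ref{sec:exist}.

\begin{prop}
\label{prop:interp}
\begin{enumerate}
\item[(a)] For large $N$, there is a function $g$ satisfying (H4.1), with
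$w_0=\log N-1$ and $\varphi=\pi/4$, such that
$|g(\log n)-\delta_n|\le e^{-\sqrt N}$ for $N\le n\le2N$.
\item[(b)] For each $k\ge2$ there is $\varphi$ such that the following holds
for large $N$. Let $N_1=N^{2/5}$, and let $\alpha_i,\beta_i$, $1\le i\le k$, be
integers with $0\le\alpha_i\le2N_1$ and $N^{1/4}\le\beta_i\le N^{3/5}$. There
is a function $g$ satisfying (H4.1), with $w_0=\log N_1-1$, such that
\begin{equation*}
g(\log n)=\delta(\{\beta_1n+\alpha_1,\dots,\beta_kn+\alpha_k\})
\end{equation*}
for every integer $n\ge N_1$ for which these $k$ digits are distinct.
\end{enumerate}
\end{prop}

\subsection{An auxiliary polynomial}

\begin{lem}
\label{lem:alg}
There is an integer $C_0=C_0(\varphi)$ with the following property. Assume
(H4.1), and let $M\ge\max(w_0,C_0)$ be an integer. Then there are fewer than
$M^{C_0}$ integers $n$ with $w_0+1\le\log n\le w_0+2$ for which $g(\log n)$ is
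within $\exp(-M^{C_0+2})$ of an algebraic number of size at most $M$.
\end{lem}
\begin{proof}
Put $\nu=\pi/(2\varphi)$, and take $C_0\ge5\nu+11$ large in terms of $\nu$. Set
$J=M^{C_0}$ and $\eps=\exp(-M^{C_0+2})$. Suppose that there are $J$ such
integers $n_j$, with algebraic numbers $\gamma_j$, and put $w_j=\log n_j$ for
$1\le j\le J$.

Let $D=M^4$ and $J_0=\lfloor M^7/2\rfloor$. We seek a nonzero integer
polynomial $P(x,y)$, of degree at most $D$ in each variable, with
$P(n_j,\gamma_j)=0$ for $j\le J_0$. Reduce $P(n_j,y)$ modulo a polynomial
witnessing the size of $\gamma_j$, and clear denominators. This gives at most
$M$ linear equations, with integer coefficients bounded by
$n_j^D(2e^M)^D\le e^{3M^5}$. There are at least twice as many unknowns as
equations in all. By Siegel's lemma, there is a solution $P$ whose coefficients
have absolute values summing to at most $e^{4M^5}$. The function
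\begin{equation*}
f(w)=e^{-5M^5-Dw}P(e^w,g(w))
\end{equation*}
then satisfies $|f|\le1$ on $\Sigma$, and
\begin{equation}
\label{4.1}
|f(w_j)-e^{-5M^5}n_j^{-D}P(n_j,\gamma_j)|\le\eps,\qquad1\le j\le J.
\end{equation}

The map $\zeta=(w-w_0)^\nu$ takes $\Sigma$ onto the right half plane, and takes
$w_j$ to a point $\zeta_j\in[1,2^\nu]$. Let
$b_j(w)=(\zeta-\zeta_j)/(\zeta+\zeta_j)$. For $i\ne j$ we have
\begin{equation*}
2e^{-2M}\le|b_j(w_i)|\le1-2^{-\nu}.
\end{equation*}
We claim that if $J'\le J$ and $|f(w_j)|\le\eps$ for $1\le j\le J'$, then
\begin{equation}
\label{4.2}
|f(w)|\le\prod_{j\le J'}|b_j(w)|+e^{-M^{10}},\qquad w\in\Sigma.
\end{equation}
To see this, let $f_0=f$ and $f_j=(f_{j-1}-f_{j-1}(w_j))/b_j$. By induction,
$|f_j(w_i)|\le\eps e^{2Mj}$ for $j<i\le J'$. By Schwarz's lemma,
$\sup|f_j|\le\sup|f_{j-1}|+|f_{j-1}(w_j)|$. Substituting back gives
\eqref{4.2}, with an error term at most $2\eps e^{2MJ}\le e^{-M^{10}}$.

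Apply \eqref{4.2} with $J'=J_0$. Together with \eqref{4.1}, it gives
$|P(n_j,\gamma_j)|<e^{-8M^6}$ for all $j\le J$. The polynomial $P(n_j,\cdot)$
has length at most $e^{6M^5}$, and $\gamma_j$ has degree at most $M$ and Mahler
measure at most $e^{2M}$. By Liouville's inequality
\cite[Chapter 3]{Waldschmidt}, a nonzero value of $P(n_j,\gamma_j)$ would have
modulus at least $e^{-6M^6-2MD}$. So all these values vanish, and \eqref{4.2}
holds with $J'=J$.

Choose $t\in[w_0+M^5,w_0+M^5+1]$ so that $e^t$ is an integer and
$P(e^t,\cdot)$ is not the zero polynomial. At the points $w=t+2\pi ih$,
$0\le h\le D$, we have $|\arg\zeta|\le\pi/4$ and
$M^{5\nu}\le|\zeta|\le(2M^5)^\nu$. Hence
\begin{equation*}
|b_j(w)|^2=1-\frac{4\zeta_j\Re\zeta}{|\zeta+\zeta_j|^2}\le1-\frac2{|\zeta|},
\end{equation*}
and \eqref{4.2} gives $|f(w)|\le2e^{-M^{10}}$. At all these points $e^w=e^t$,
while the values $g(w)$ are $e^{-3t}$-separated. The leading coefficient of
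$P(e^t,\cdot)$ is a nonzero integer. Computing it by Lagrange interpolation at
these values, we find
\begin{equation*}
1\le2(D+1)\exp(4tD+5M^5-M^{10}).
\end{equation*}
Since $tD\le2M^9$, this is a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:deltan} and \ref{thm:kalg}}
For Theorem~\ref{thm:deltan}, put $M'=\lceil M+\log N\rceil+C_0$, and consider
a range $[N',2N']$ with $N'\le N$ large. If $(M')^{C_0+2}\le\sqrt{N'}$, then
Proposition~\ref{prop:interp}(a) and Lemma~\ref{lem:alg} show that the range
contains fewer than $(M')^{C_0}$ of the integers in question. Otherwise it
contains at most $2(M')^{2C_0+4}$ integers altogether. Summing over
$O(\log N)$ ranges proves the theorem.

For Theorem~\ref{thm:kalg}, we may again assume that $A\subset[N^{2/3},N]$. For
each integer $n\in[N_1,2N_1]$, write the elements of $A$, in increasing order,
as $\beta_in+\alpha_i$ with $0\le\alpha_i<n$. The pair $(\alpha,\beta)$ is one
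of the $O(N^k)$ pairs allowed in Proposition~\ref{prop:interp}(b). By
Lemma~\ref{lem:alg}, each pair produces a dimension of size at most $N^c$ for
$O(N^{cC_0})$ values of $n$. Each $A$ is counted once for every $n$, so there
are $O(N^{k+cC_0-2/5})$ sets in question. Take $c=1/(15C_0)$. \qed

\section{Existence of holomorphic dimension functions}
\label{sec:exist}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
Consider the operator $\sum_ie^{-\sigma y_i}K(\eta\sigma/2,z_i)$, which is
holomorphic in all its parameters. For $\eta=0$, $z=0$ and real $\sigma,y$, it
has rank one, with eigenvalue $\sum_ie^{-\sigma y_i}$. For each
$y\in[c,3]^k$, this eigenvalue equals one at a unique $\sigma>0$, and its
derivative in $\sigma$ there is at most $-c$.

Near this compact set of solutions, the eigenvalue remains simple, dominant and
holomorphic. The implicit function theorem solves for $\sigma$ locally, and by
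uniqueness the local solutions fit together and are real at real points. When
also $z_i>0$, the dominant eigenvalue is the spectral radius in
Theorem~\ref{thm:PF}. It is strictly decreasing in $s$, because each weight
$e^{-2sy_i/\eta}(1+z_i\xi)^{-2s}$ is strictly decreasing in $s$ for
$\xi\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interp}(b)]
On $\Sigma$ we have $|\alpha_ie^{-w}/\beta_i|=O(N^{-1/4})$. Define the
$2\pi i$-periodic functions
\begin{equation*}
z_i(w)=\frac1{\beta_ie^w+\alpha_i},\qquad
\ell_i(w)=\log\beta_i+\log(1+\alpha_ie^{-w}/\beta_i).
\end{equation*}
For large $N$ we have $|\ell_i(w)/w|\le2$ and
$|\arg(\ell_i(w)/w)|\le2\varphi$. So, if $\varphi$ is small, we may define
\begin{equation*}
g(w)=\frac1{2w}\,\sigma_k\Big(\frac1w,\ z(w),\
\Big(1+\frac{\ell_i(w)}w\Big)_i\Big).
\end{equation*}
Then $|g|\le2$, and $g(\log n)$ has the required value by \eqref{3.1}.

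On $\Sigma\cap(t+2\pi i\Z)$ we have $g(w)=H(1/w)/2$, where
\begin{equation*}
H(\eta)=\eta\,\sigma_k(\eta,z(t),y),\qquad y_i=1+\eta\ell_i(t).
\end{equation*}
We consider $H$ on the convex set $|\eta|\le1/t$, $|\arg\eta|\le\varphi$. Its
derivative is
\begin{equation*}
H'=\sigma_k+\eta\,\partial_\eta\sigma_k+\sum_i(y_i-1)\partial_{y_i}\sigma_k.
\end{equation*}
The right side is a continuous function on $U_k$. For $\eta=0$, $z=0$ and
$y\in[1,3]^k$, implicit differentiation shows that it equals
$\sigma_k/\sum_iy_ie^{-\sigma_ky_i}>0$. Therefore $\Re H'\ge c_1>0$ when
$\varphi$ is small and $N$ is large. It follows that
$|g(w)-g(w')|\ge\frac12c_1|1/w-1/w'|\ge c_1t^{-2}\ge e^{-3t}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interp}(a)]
As in \cite{Hensley1} and \cite{DFSU}, we perturb the Gauss operator
$\Lambda_s=\sum_{a\ge1}a^{-2s}K(s,1/a)$, which is holomorphic for $\Re s>1/2$.
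At $s=1$ it has the simple dominant eigenvalue $1$, with eigenfunction
$1/(1+\xi)$ and eigenmeasure $d\xi$. The derivative of this eigenvalue in $s$
is $-\pi^2/(6\log2)$; see \cite{Hensley1} and \cite{Mayer}. Below,
$|s-1|\le1/4$ and all implied constants are independent of $N$.

Let $J=\lfloor\sqrt N\rfloor$, and let $B_{2j}$ be the Bernoulli numbers. The
Euler-Maclaurin formula gives
\begin{equation}
\label{5.1}
\sum_{a>n}a^{-2s}K(s,1/a)=n^{1-2s}\T(s,1/n)+\mathcal E,
\end{equation}
where
\begin{multline*}
\T(s,z)=\int_0^1t^{2s-2}K(s,tz)\,dt-\frac z2K(s,z)\\
-\sum_{j=1}^J\frac{B_{2j}}{(2j)!}z^{2j}\,
\partial_t^{2j-1}\big[t^{-2s}K(s,z/t)\big]_{t=1}.
\end{multline*}
By Cauchy's estimate on a disc of radius $a/2$, the $h$-th derivative of
$a^{-2s}K(s,1/a)$ in $a$ is $O(h!\,(2/a)^ha^{-3/2})$. The Bernoulli polynomial
of degree $2j$ is bounded on $[0,1]$ by $4(2j)!(2\pi)^{-2j}$. So, for $n\ge N$,
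\begin{equation*}
\|\mathcal E\|=O\big((2J)!\,(\pi N)^{-2J}\big)\le e^{-2\sqrt N}.
\end{equation*}
In the same way, the $j$-th term of the sum in $\T$ is
$O((2j)!\,(|z|/\pi)^{2j})$. Therefore
\begin{equation*}
\T(s,z)=\frac{K(s,0)}{2s-1}+O(|z|),\qquad|z|<3/N.
\end{equation*}

For $(s,u)$ in a fixed neighborhood of $(1,0)$, the operator
$\Lambda_s-u\T(s,z)$ has a simple dominant eigenvalue near $1$. At $(1,0)$, its
derivative in $u$ is $-1/\log2+O(|z|)$. So this eigenvalue equals one on a
holomorphic graph $s=S(u,z)$, with $S(0,z)=1$ and
$\partial_uS=-6/\pi^2+O(|u|+|z|)$. In particular, for large $N$,
\begin{equation}
\label{5.2}
\tfrac12|u-u'|\le|S(u,z)-S(u',z)|\le|u-u'|,\qquad|u|,|u'|\le6/N.
\end{equation}

Let $w\in\Sigma$ and $z=e^{-w}$. Then $|z|<3/N$, and $|wz|\to0$ uniformly on
$\Sigma$ as $N\to\infty$. By \eqref{5.2}, the map
$s\mapsto S(ze^{2(1-s)w},z)$ is a contraction of the disc $|s-1|\le2|z|$. Let
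$g(w)$ be its fixed point. It is holomorphic in $w$, real for real $w$, and
satisfies $|z|/4\le|1-g(w)|\le2|z|$.

Let $w,w'$ be distinct points of $\Sigma\cap(t+2\pi i\Z)$, so that $z=e^{-t}$
for both, and put $\Delta=|g(w)-g(w')|$. From \eqref{5.2},
\begin{equation*}
\Delta\ge\frac z2\,\big|(1-g(w))w-(1-g(w'))w'\big|
\ge\frac z2\Big(\frac{\pi z}2-\Delta|w'|\Big).
\end{equation*}
Hence $\Delta\ge z^2/2\ge e^{-3t}$, which proves (H4.1).

Finally, let $\lambda(s)$ be the spectral radius of \eqref{1.1} for
$A=\{1,\dots,n\}$. By \eqref{5.1}, $\lambda(g(\log n))=1+O(e^{-2\sqrt N})$. A
composition of two of the maps $1/(\xi+a)$ has derivative at most $1/4$ in
modulus on $[0,1]$, so $\lambda(s+h)\le2^{-h}\lambda(s)$ for $h\ge0$. Thus
$|g(\log n)-\delta_n|\le e^{-\sqrt N}$.
\end{proof}

\section{Monodromy on algebraic sets}
\label{sec:mono}

We now begin the proof of Theorem~\ref{thm:key}. Throughout this section and
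the next, $p$, $Q$ and $x$ satisfy its hypotheses, $e$ is the dimension of
$\M(Q)$, and $z,y,Y$ are given by \eqref{3.2}. We may assume that $\eta$ and
all the $\rho_i$ are positive, since otherwise $G=0$.

Let $\widetilde\M$ be the preimage of $\M(Q)$ under the coordinatewise
exponential map, and let $w^0=\log x\in\R^n$. Put $R=15nd^n$. Let $\Gamma$ be
the set of $m\in\Z^n$ for which some path in $\widetilde\M$ joins $w^0$ to
$w^0+2\pi im$ and stays within distance $R$ of $w^0$. Let $\Theta$ be the real
span of $\Gamma$. Note that $|m|\le R$ for $m\in\Gamma$.

\begin{lem}
\label{lem:loop}
Let $I\subset\{1,\dots,n\}$ with $|I|<e$, and suppose that the differentials of
the coordinates in $I$ are independent on the tangent space of $\M(Q)$ at $x$.
Then $\Gamma$ contains a vector $m\ne0$ with $m_i=0$ for all $i\in I$.
\end{lem}
\begin{proof}
Enlarge $I$ so that $|I|=e-1$, keeping the differentials independent. Fixing
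the coordinates in $I$ cuts out of $\M(Q)$ a smooth germ of a curve at $x$. Let
$V$ be the irreducible algebraic curve containing it. By B\'ezout's theorem,
$\deg V\le d^n$. Let $V^\circ$ be the set of points of $V$ where $Q$ and the
coordinates in $I$ have independent differentials. It contains $x$ and omits
only finitely many points of $V$. It consists of smooth points of $V$, and lies
in $\M(Q)$.

Put $r=R/3$. In the ball of radius $r$ about $w^0$, let $W$ be the irreducible
component through $w^0$ of the analytic curve $\exp^{-1}(V)$. Let
$W^\circ=W\cap\exp^{-1}(V^\circ)$, which is connected. By Lelong's inequality
\cite[Section 15]{Chirka}, the area of $W$ is at least $\pi r^2$.

Suppose that $\exp$ is injective on $W^\circ$. The area of a complex curve is
the sum of the areas of its coordinate projections, counted with multiplicity.
Each coordinate on $V$ is constant or at most $d^n$-to-one. On $\exp(W)$ it
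takes values in an annulus whose area in the logarithmic coordinate is
$4\pi r$. So the area of $W$ is at most $4\pi nd^nr<\pi r^2$, a contradiction.

Hence $W^\circ$ contains points $w$ and $w+2\pi im$ with $m\ne0$, and $m_i=0$
for $i\in I$. Join $w^0$ to $w+2\pi im$ in $W^\circ$. Then follow the translate
by $2\pi im$ of a path in $W^\circ$ from $w$ to $w^0$. This path stays within
$3r$ of $w^0$, so $m\in\Gamma$.
\end{proof}

\begin{lem}
\label{lem:deform}
If $\eta$ is small enough in terms of $d$, then $\Phi(\eta,z,y+h)=0$ for all
sufficiently small $h\in\Theta$.
\end{lem}
\begin{proof}
Put $t_0=\eps_0/(2nR)$. Consider all the functions
\begin{equation*}
t\mapsto\Phi(\hat\eta,\hat z,\hat y+itm),\qquad0\le t\le t_0,
\end{equation*}
for which $|m|\le R$ and the arguments of $\sigma_k$ and $\sigma_l$ stay in
$U_k$ and $U_l$. Their zero sets form a definable family. By
Theorem~\ref{thm:omin}(a) and analyticity, there is an integer $\nu_0$ such
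that any of these functions with more than $\nu_0$ zeros vanishes identically.
The number $\nu_0$ does not depend on $p$, $Q$ or $x$.

The holomorphic function
\begin{equation*}
\widetilde F(w)=\Phi\big(\eta,(\rho_ie^{-w_i})_i,\omega+\eta w\big)
\end{equation*}
vanishes at the real points of $\widetilde\M$ near $w^0$. Since $Q$ is real, it
vanishes on a full neighborhood of $w^0$ in $\widetilde\M$.

Choose a basis $m^1,\dots,m^q\in\Gamma$ of $\Theta$ and integers
$0\le\nu_j\le\nu_0$. Concatenating translates of the paths which define the
$m^j$, we join $w^0$ to $w^0+2\pi i\sum_j\nu_jm^j$ in $\widetilde\M$. The
resulting path stays within $(n\nu_0+1)R$ of $w^0$. Since $\rho_i\le\eta$, the
function $\widetilde F$ is holomorphic near the whole path when $\eta$ is
small. By the identity theorem it vanishes at the endpoint, where the variables
$z_i$ have returned to their original values. Thus
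\begin{equation*}
\Phi\Big(\eta,z,y+i\sum_jt_jm^j\Big)=0
\end{equation*}
whenever each $t_j$ lies in $2\pi\eta\{0,1,\dots,\nu_0\}$. If
$2\pi\eta\nu_0\le t_0$, the choice of $\nu_0$, applied to one variable at a
time, extends this identity to $[0,t_0]^q$. It then holds for all small complex
$t_j$, and in particular for imaginary ones.
\end{proof}

For $s\in\R$ and $\theta\in\R^n$, let $\lambda_A(s,\theta)$ and
$\lambda_B(s,\theta)$ be the spectral radii of
\begin{equation*}
L_A=\sum_{i\le k}e^{\theta_i-2sy_i/\eta}K(s,z_i),\qquad
L_B=\sum_{j>k}e^{\theta_j-2sy_j/\eta}K(s,z_j).
\end{equation*}
Their logarithmic derivatives in $s$ are at most $-2c/\eta$. So the equations
$\lambda_A=1$ and $\lambda_B=1$ define real analytic functions $s_A(\theta)$
and $s_B(\theta)$ on all of $\R^n$. Their graphs are analogues of Burger's
Manhattan curves \cite{Burger}.

\begin{prop}
\label{prop:manhattan}
If $\eta$ is small enough in terms of $d$, then $s_A=s_B$ on $\Theta$.
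Moreover, if $m\in\Theta$ and $m_1=\dots=m_k=0$, then $m=0$.
\end{prop}
\begin{proof}
For small $h\in\Theta$, let $\sigma(h)>0$ be the common value of $\sigma_k$ and
$\sigma_l$ given by Lemma~\ref{lem:deform}. Theorem~\ref{thm:sigma} shows that
$s_A(\theta)=s_B(\theta)=\eta\sigma(h)/2$ at $\theta=-\sigma(h)h$. These points
$\theta$ fill a neighborhood of $0$ in $\Theta$, and analyticity gives the
first assertion.

If $m_1=\dots=m_k=0$, then $s_A(tm)$ is a constant $s_0$, so
$\lambda_B(s_0,tm)=1$ for all real $t$. But $\lambda_B(s_0,tm)$ is at least a
positive constant times $\max_{j>k}e^{tm_j}$. Hence $m=0$.
\end{proof}

\section{Rigidity of the spectral radius}
\label{sec:rigid}

To complete the proof of Theorem~\ref{thm:key}, we must show that $k=l$ and
that every $Y_i$ with $i\le k$ equals some $Y_j$ with $j>k$.

\subsection{The case (H3.1)}
Since $x$ is free, $e\ge1$, and Lemma~\ref{lem:loop} with $I$ empty gives a
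nonzero $m\in\Gamma$. By Proposition~\ref{prop:manhattan}, after changing the
sign of $m$ if necessary, $m_i\ge1$ for some $i\le k$. Put $\theta=tm$ and
$s=s_A(tm)=s_B(tm)$, and let $t\to+\infty$.

For each fixed value of its first argument, $\lambda_A(\cdot,tm)$ tends to
infinity, so $s\to+\infty$. Since $y_i\ge1$, we also have
$1=\lambda_A\le ke^{Rt-2s/\eta}$. If $\eta\le1/(2R)$, it follows that
\begin{equation}
\label{7.1}
t\ge2s\quad\text{for large }t.
\end{equation}

Let $v$ be the positive eigenfunction of $L_A$ and $\nu$ the eigenmeasure of
$L_B$. Both eigenvalues are one, so $\int L_Av\,d\nu=\int L_Bv\,d\nu$. Write
$a_i=x_i/\rho_1$. These numbers are at least $2$, and their ratios are at most
$2$. After cancelling the common factor $e^{-2s/\eta}\rho_1^{-2s}$, we obtain
\begin{equation}
\label{7.2}
\sum_{i\le k}e^{tm_i}\Psi(a_i)=\sum_{j>k}e^{tm_j}\Psi(a_j),
\end{equation}
where
\begin{equation*}
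\Psi(a)=\int(\xi+a)^{-2s}v\Big(\frac1{\xi+a}\Big)\,d\nu(\xi).
\end{equation*}
By \eqref{2.2}, the logarithmic derivative of $b\mapsto b^{-2s}v(1/b)$ lies
between $-2s/b$ and $-s/b$ for $b\ge2$. Hence, if $2\le a<a'\le2a$,
\begin{equation}
\label{7.3}
\Big(\frac{a'+1}{a+1}\Big)^s\le\frac{\Psi(a)}{\Psi(a')}\le4^s.
\end{equation}

Cancel from \eqref{7.2} the pairs $(m_i,a_i)$ which occur on both sides, with
multiplicity. If any pairs remain, consider those with the largest $m_i$, and
among them take one with the smallest $a_i$. This pair now occurs on only one
side. By \eqref{7.1}, \eqref{7.3} and the inequality $e^2>4$, the ratio of its
term to the term of any different remaining pair tends to infinity. This
contradicts \eqref{7.2}. So the two lists of pairs agree up to order, and
$G(p,x)=0$.

\subsection{The case (H3.2)}
Since $x$ is free, the differentials of the first $k$ coordinates are
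independent on the tangent space. For each $i\le k$, apply
Lemma~\ref{lem:loop} with $I=\{1,\dots,k\}\setminus\{i\}$. By
Proposition~\ref{prop:manhattan}, the resulting vector has $m_i\ne0$, and
$\Theta$ projects isomorphically onto $\R^k$. So $\Theta$ is given by equations
$\theta_j=\sum_{i\le k}\mu_{ji}\theta_i$ for $j>k$. Put $\tau_i=e^{\theta_i}$
for $i\le k$. The weights $e^{\theta_j}$ in $L_B$ are then the monomials
$\tau^{\mu_j}=\prod_i\tau_i^{\mu_{ji}}$, and we have
\begin{equation}
\label{7.4}
\lambda_A=1\ \Longrightarrow\ \lambda_B=1,\qquad
s\in\R,\quad\tau\in(0,\infty)^k.
\end{equation}

At $s=0$ the constant function is an eigenfunction of both operators, so
\begin{equation}
\label{7.5}
\sum_{i\le k}\tau_i=1\ \Longrightarrow\ \sum_{j>k}\tau^{\mu_j}=1.
\end{equation}
Letting one $\tau_i$ tend to zero while the others stay bounded below, we see
that all $\mu_{ji}\ge0$. Since $\lambda_A$ is continuous and homogeneous in
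$\tau$, both \eqref{7.4} and \eqref{7.5} extend to all nonzero
$\tau\in[0,\infty)^k$, with the convention $0^0=1$.

Fix $i\le k$. Taking $\tau_i=1$ and the other weights zero in \eqref{7.5}, we
find that exactly one monomial involves no variable other than $\tau_i$. Write
it as $\tau^{\mu_j}=\tau_i^r$. Now take $\tau_i=1-t$, one other weight equal to
$t$, and the rest zero. Then \eqref{7.5} becomes
\begin{equation*}
(1-t)^r+\sum_ht^{\alpha_h}(1-t)^{\beta_h}=1,\qquad\alpha_h>0.
\end{equation*}
Subtract $(1-t)^r$, divide by $t$, and let $t\to0$. We find that all
$\alpha_h\ge1$, and that $r$ is the number of $h$ with $\alpha_h=1$. In
particular, $r$ is an integer.

Evaluating the eigenvalue equation at the fixed point of
$\xi\mapsto z_i/(1+z_i\xi)$ shows that $e^{-2sy_i/\eta}K(s,z_i)$ has spectral
radius $e^{-2sY_i/\eta}$. Apply \eqref{7.4} with $s=1/2$,
$\tau_i=e^{Y_i/\eta}$ and the other weights zero. It gives $Y_j=rY_i$. For
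small $\eta$ we have
\begin{equation*}
0<Y_j\le1+2\eta<6/5\le2Y_i.
\end{equation*}
Hence $r=1$ and $Y_j=Y_i$.

Finally, each of $\tau_1,\dots,\tau_k$ now occurs among the monomials in
\eqref{7.5}, so there can be no others. Thus $l=k$ and $G(p,x)=0$, which
completes the proof of Theorem~\ref{thm:key}. \qed

\begin{remark}
The inequality $Y_j<2Y_i$ is where we use the restriction $B\subset[1,N]$ in an
essential way. Larger integers $r$ are compatible with \eqref{7.5}. For
instance, $\tau_1+\tau_2=1$ implies $\tau_1+\tau_1\tau_2+\tau_2^2=1$, so the
linear iterated function systems with ratios $a^{-2}$ for $a\in\{a_1,a_2\}$ and
for $a\in\{a_1,a_1a_2,a_2^2\}$ have exactly the same dimension. An extension of
Theorem~\ref{thm:almost} to much larger digits in $B$ would have to use the
nonlinearity of the continued fraction maps.
\end{remark}

\end{document}
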